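\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BigO}{\mathrm{O}}
\newcommand{\Merge}{\mathrm{Merge}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
\vspace{1mm}\begin{center}\bf #1\end{center}#2\vspace{1mm}
\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Minimum and maximum against $k$ lies\\ with $k+1$ cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2010, Hoffmann, Matou\v{s}ek, Okamoto, and Zumstein showed how to find
the smallest and the largest of $n$ elements with $(k+1+C)n+\BigO(k^3)$
comparisons, $C$ an absolute constant, when up to $k$ answers may be false.
Their argument rests on linear-time median selection and on the max-flow
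min-cut theorem. We give a short proof that needs only binary search.
Small groups of elements are sorted by a version of mergesort, and the
comparisons spent on each group are then completed to $k+1$ Hamiltonian
cycles.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ elements carrying a total order that is hidden from
us. In a \emph{comparison} we present two elements to an oracle, which
declares one of them larger and the other smaller. Our task is to identify
the minimum and the maximum of $X$. For a truthful oracle and $n\ge2$, the
worst-case cost is exactly $\lceil 3n/2\rceil-2$ comparisons, by a theorem
of Pohl~\cite{Pohl}.

Now suppose that we work \emph{against $k$ lies}: up to $k$ of the answers,
in total, may be false. The number $k$ is known. A pair may be compared
many times, and every wrong answer uses up one lie. In this model
Aigner~\cite{Aigner} obtained the upper bound $(k+\BigO(\sqrt k))n$, and
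Hoffmann, Matou\v{s}ek, Okamoto, and Zumstein~\cite{HMOZ} obtained
$(k+1+C)n+\BigO(k^3)$ with an absolute constant $C$. We reprove the latter
result in the following explicit form.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $k\ge0$, a deterministic algorithm can identify the
minimum and the maximum of $n$ elements against $k$ lies with at most
\[
(k+1+24)\,n+\tfrac13(k+1)^3
\]
comparisons.
\end{theorem}

It is remarked in~\cite{HMOZ} that $C$ can be taken below $10$ for large
$k$. A small variation of our proof, given in the last section, yields
$C=8$ for $k\ge255$.

\heading{Lower bounds. }
P\'alv\"olgyi~\cite{Palvolgyi} proved that
$\lceil(k+1.5)(n-1)-0.5\rceil$ comparisons are necessary, so $C$ cannot be
less than $\frac12$. For one lie, Gerbner, P\'alv\"olgyi, Patk\'os, and
Wiener~\cite{GPPW} showed that the optimum is $\frac{87}{32}n+\BigO(1)$.

\heading{Related work. }
The overall plan of our algorithm is due to Hoffmann et al.~\cite{HMOZ}:
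form groups of size proportional to $k$, sort each group as if there were
no lies, and verify its two extremes in a way that reuses the comparisons
of the sort. They sort by Quicksort with exact medians, so that few
comparisons pass over any one element. They choose the verifying
comparisons by a maximum flow, whose value they find by analyzing the cuts
of an auxiliary network, and then repair the remaining degrees.

We replace both of these parts. The verifying comparisons are written down
directly, as the missing edges of $k+1$ cycles, and there is no degree
problem left to solve. The sort uses a variant of the textbook parallel
merge \cite[Section~27.3]{CLRS}, whose familiar $\BigO(\log^2 s)$ depth on
$s$ elements is just the property we need. It runs on arbitrary answers
without any safeguards. The use of cycles, and of this merge for the
present problem, appears to be new.

The minimum alone requires exactly $(k+1)n-1$ comparisons for $n\ge 2$, as
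shown by Ravikumar, Ganesan, and Lakshmanan~\cite{RGL}; we include a proof
of the easy upper bound that we use. For searching with lies in general,
see Pelc's survey~\cite{Pelc}.

\section{The outline of the algorithm}

Throughout, let $K:=k+1$. Among any $K$ answers at least one is true. So an
element that has been declared larger in $K$ comparisons within a set is
not the minimum of that set, and symmetrically for the maximum.

This lets us find the minimum of $N$ elements by \emph{elimination}. While
at least two elements remain, we compare any two of them, and we discard an
element as soon as it has been declared larger $K$ times. The minimum is
never discarded. Charging each comparison to the element declared larger,
we see that at most $KN$ comparisons are made. The maximum is found in the
same way.

If $K<12$, two eliminations on $X$ already prove Theorem~\ref{thm:main},
since $2Kn\le(K+24)n$. So let $K\ge12$, and let $s\ge2$ be the power of two
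with
\[
K/12<s\le K/6 .
\]

\algbox{The algorithm}{
\begin{enumerate}
\item Cut $X$ into $\lfloor n/s\rfloor$ groups of size $s$ and fewer than
$s$ leftover elements.
\item Run a \emph{test} on each group. The test either returns the minimum
and the maximum of the group, or it \emph{fails}.
\item Let $Z$ consist of the leftover elements and all elements of the
groups whose test failed. By elimination, find the smallest element among
$Z$ and the returned minima, and the largest element among $Z$ and the
returned maxima.
\end{enumerate}}

The output is right as long as no test returns a wrong element. We will
design a test that costs at most $Ks$ comparisons and fails only if it is
lied to.

\section{Testing with cycles: Proof of Theorem~\ref{thm:main}}

By a \emph{list} we mean any sequence of distinct elements, whether or not
it is in the true order. We write $u\prec v$ if $u$ comes before $v$ in the
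list. An answer \emph{agrees} with the list if it declares the later of the
two elements larger. We view comparisons as edges, with parallel edges
allowed, and we call a set of comparisons a \emph{layer} if it has the form
\[
\{u_1,v_1\},\ldots,\{u_r,v_r\}\qquad\text{with}\qquad
u_1\prec v_1\prec u_2\prec v_2\prec\cdots\prec u_r\prec v_r .
\]
The empty set is also a layer.

\begin{lemma}[Completion]\label{l:cycle}
Every layer in a list $x_1,\ldots,x_s$ is contained in a cycle with $s$
edges in which each element except $x_1$ has an earlier neighbor and each
element except $x_s$ has a later neighbor.
\end{lemma}

\begin{proof}
Walk forward along the list from $x_1$ to $x_s$, stopping on the way
exactly at the elements of the layer. This path uses every edge of the
layer. Then walk backward from $x_s$ to $x_1$, stopping exactly at the
elements that were skipped. (For $s=2$ the cycle is a double edge.)
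\end{proof}

For example, if $s=8$, the layer $\{x_2,x_4\},\{x_5,x_7\}$ gives the cycle
$x_1x_2x_4x_5x_7x_8x_6x_3x_1$. We can afford $K\ge6s$ cycles in each
group, and the next lemma says that they have room for an entire sort.

\begin{lemma}[Sorting]\label{l:sort}
For $s$ a power of two, there is an algorithm that arranges $s$ elements in
a list, which is sorted if all answers are true. Whatever the answers are,
they all agree with this list, and the comparisons made can be partitioned
into at most $6s$ layers.
\end{lemma}

Before proving this lemma, we describe the test and deduce the theorem.

\algbox{The test in Step 2}{
\begin{enumerate}
\item[2.1.] (Sorting.) Apply Lemma~\ref{l:sort} to the group, obtaining a
list $x_1,\ldots,x_s$ and at most $6s\le K$ layers. Add empty layers until
there are exactly $K$.
\item[2.2.] (Completing.) For each layer in turn, take its cycle from
Lemma~\ref{l:cycle}, and make a new comparison for every edge of the cycle
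outside that layer.
\item[2.3.] If all answers agree with the list, return $x_1$ as the minimum
and $x_s$ as the maximum. Otherwise, fail.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The comparisons of a test, those of the sort included, are partitioned into
$K$ cycles with $s$ edges each. If the test does not fail, then in each
cycle every element except $x_1$ is declared larger at least once, and
every element except $x_s$ is declared smaller at least once. Hence $x_1$
and $x_s$ really are the minimum and the maximum of the group, and the
algorithm is correct.

Each test costs $Ks$ comparisons, so Step~2 costs at most $Kn$. A test that
receives only true answers produces a sorted list and does not fail. Thus
at most $k$ tests fail, and $|Z|\le ks+s=Ks$. Each elimination in Step~3
therefore runs on at most $n/s+Ks$ elements, and the total cost is at most
\[
Kn+2K\Bigl(\frac ns+Ks\Bigr)\le(K+24)\,n+\frac{K^3}{3}. \qedhere
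\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sort}]
We use mergesort, with the following procedure $\Merge(A,B)$ for two lists.
If $A$ is empty, output $B$. Otherwise, write $A=(A^-,a,A^+)$ with
$|A^-|,|A^+|\le|A|/2$. Locate $a$ in $B$ by binary search, which splits $B$
as $(B^-,B^+)$, and output
\[
\Merge(A^-,B^-),\quad a,\quad \Merge(A^+,B^+).
\]
With true answers this merges sorted lists correctly. With any answers, the
binary search puts the elements declared smaller than $a$ into $B^-$ and
those declared larger into $B^+$. So, by induction, the output retains the
order within $A$ and within $B$, and all answers received during the merge
agree with it.

We claim that if $|A|<2^p$ and $|B|<2^q$, with integers $p,q\ge0$, then the
comparisons of $\Merge(A,B)$ can be partitioned into $pq$ (possibly empty)
layers. This is trivial for empty $A$, and in particular for $p=0$.
Otherwise, the binary search makes at most $q$ comparisons, and we give
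each of them a layer of its own. By induction on $p$, each of the two
recursive calls yields $(p-1)q$ layers. One call lies entirely before $a$
and the other entirely after it, so the union of their $j$th layers is a
layer, for every $j$. This makes $q+(p-1)q=pq$ layers in all.

For $i=1,\ldots,\log_2s$, stage $i$ of mergesort performs $s/2^i$ merges of
two lists of length $2^{i-1}$, and each of these merges yields $i^2$
layers. Later merges retain the order of their inputs, so layers stay
layers and answers stay in agreement. The total number of layers is at most
\[
s\sum_{i\ge1}\frac{i^2}{2^i}=6s. \qedhere
\]
\end{proof}

\section{Concluding remarks}

Hoffmann et al.\ measure a sort by its \emph{thickness}, the largest number
of comparisons passing over a single element, and they show that thickness
$\Omega(s)$ is unavoidable \cite[Proposition~1]{HMOZ}. A layer passes over
each element at most once, so the number of layers in Lemma~\ref{l:sort} is
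optimal up to a constant factor.

The constant $24$ comes entirely from Step~3, and larger groups reduce it.
We can make room for larger groups by completing several layers together.

\begin{proposition}
For $k\ge255$, the bound in Theorem~\ref{thm:main} can be replaced by
$(k+1+8)n+2(k+1)^3$.
\end{proposition}

\begin{proof}
Take $s=2^\ell$ with $K/2<s\le K$, so that $\ell\ge8$. Call a family of
$r\ge0$ layers a \emph{bundle} if no two of them share an element. We
complete a bundle to $r+1$ forward paths from $x_1$ to $x_s$: one through
the elements of each layer, and one through all the remaining elements.
Each of $x_2,\ldots,x_{s-1}$ lies on exactly one path, so there are $s-1+r$
edges. As before, each element except $x_1$ has an earlier neighbor, and
each element except $x_s$ has a later one.

In the sort of Lemma~\ref{l:sort}, the merges of stage $i$ act on disjoint
sets, so their $j$th layers form a bundle for each $j\le i^2$. This gives
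$\sum_{i=1}^{\ell}i^2\le2^\ell\le K$ bundles. (The first inequality reads
$204\le256$ for $\ell=8$, and it follows for larger $\ell$ by induction.)
Add empty bundles until there are $K$, and let the test complete bundles
instead of layers. Correctness and the bound $|Z|\le Ks$ follow as before.
As there are at most $6s$ layers altogether, a test costs at most
$K(s-1)+6s$ comparisons. The whole algorithm thus makes at most
\[
\frac ns\bigl(K(s-1)+6s\bigr)+2K\Bigl(\frac ns+Ks\Bigr)
=\Bigl(K+6+\frac Ks\Bigr)n+2K^2s
\]
comparisons, which is at most $(K+8)n+2K^3$.
\end{proof}

\end{document}
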